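\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dimF}{\dim_{\mathcal F}}
\newcommand{\tb}{\widetilde{\beta}_F}
\newcommand{\wh}{\widehat}

\title[Fourier dimension of the singularities]{Fourier dimension of the singularities of polynomial Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The series $\sum n^{-2}\sin(2\pi n^2x)$, attributed to Riemann, is the classical example of a function whose smoothness at a point depends on how well that point is approximated by rationals. Hardy \cite{Ha} and Gerver \cite{Ge} studied its differentiability. Jaffard \cite{Ja} showed that, for $0\le\beta\le 1/4$, the points with H\"older exponent $1/2+\beta$ form a set of Hausdorff dimension $4\beta$. His proof uses the transformation law of the theta function, which has no counterpart in higher degree. We show that the law $4\beta$ still holds exactly in every degree, provided that size is measured by the Fourier dimension.

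Let $P\in\Z[X]$ have degree $k\ge2$, write $e(t)=e^{2\pi it}$, and put
\[
F(x)=\sum_{n=1}^\infty\frac{e\big(P(n)x\big)}{n^\alpha},
\qquad \rho=\frac{\alpha-1}{k}.
\]
For $\alpha>1$, the H\"older exponent $\beta_F(x)$ is the supremum of the $\gamma\ge0$ for which some polynomial $R$ satisfies
\begin{equation}\label{holder}
\sup_{|h|\le\delta}|F(x+h)-R(h)|\ll\delta^\gamma\qquad(0<\delta\le1).
\end{equation}
We study the level sets
\[
E_\beta=\{x\in[0,1]\;:\;\beta_F(x)=\rho+\beta\}.
\]
Let $\nu_F$ be the largest multiplicity of a complex zero of $P'$, and let $\nu_0=\max(\nu_F,2)$. The main theorem of Chamizo and Ubis \cite{CU} is
\begin{equation}\label{cu}
\dim_H E_\beta\ge(\nu_0+2)\beta
\qquad\text{for}\quad 0\le\beta<\frac1{2k},\quad 1+\frac k2<\alpha<k.
\end{equation}
They expect equality for most polynomials, and for $k>2$ they expect the dimension to jump to $1$ at $\beta=1/2k$.

The later progress on matching upper bounds concerns the related sets
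\[
\mathcal W_\sigma=\Big\{x\in[0,1]\;:\;\Big|\sum_{n\le N}e\big(P(n)x\big)\Big|\ge N^{1-\sigma}\text{ for infinitely many }N\Big\},
\]
in which $\sigma$ plays the role of $k\beta$. For $k\ge3$, Baker, Chen and Shparlinski \cite{BCS} proved that $\dim_H\mathcal W_\sigma\le(1+1/k)\sigma$, with equality for $P=X^k$. They need $\sigma<1/\min\big(2^{k-1},2k(k-1)\big)$, because they use pointwise bounds for Weyl sums. The full range would be $\sigma<1/2$.

\medskip

Write $\wh\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. Following \cite{EPS}, the \emph{Fourier dimension} $\dimF E$ is the supremum of the $s\in[0,1]$ for which there is a probability measure $\mu$ with $\mu(E)=1$ and $\wh\mu(\xi)\ll|\xi|^{-s/2}$. The closed support of $\mu$ is not required to lie in $E$. One always has $\dimF E\le\dim_HE$, and $E$ is called a \emph{Salem set} when the two agree.

\begin{theorem}\label{main}
Let $0\le\beta<1/2k$ and $\alpha>1+k(k-1)\beta$. Then $E_\beta$ is nonempty,
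\[
\dimF E_\beta=4\beta
\qquad\text{and}\qquad
\dim_HE_\beta\ge(\nu_0+2)\beta .
\]
Moreover, $E_{1/2k}$ has full Lebesgue measure whenever $\alpha\ge(k+1)/2$.
\end{theorem}

Thus, for every $P$ and every $\alpha\ge(k+1)/2$,
\[
\dimF E_\beta=
\begin{cases}
4\beta&\text{if }0\le\beta<1/2k,\\
1&\text{if }\beta=1/2k.
\end{cases}
\]
This improves \eqref{cu} in two ways.

First, when $\nu_F\le2$, which covers all cubics and the generic polynomial of any degree, \eqref{cu} holds for the smaller dimension $\dimF$, and there it is an equality in the whole range of $\beta$. For these polynomials, equality in \eqref{cu} therefore means precisely that $E_\beta$ is a Salem set. When $\nu_F\ge3$, none of the sets $E_\beta$ with $0<\beta<1/2k$ is a Salem set. For every $P$ with $k>2$, the Fourier dimension has the jump predicted in \cite{CU}, from $2/k$ to $1$.

Second, the range of $\alpha$ is larger. In \cite{CU} the condition $\alpha<k$ is described as removable, and the condition $\alpha>1+k/2$ as inherent in the method. Here every $\alpha>1$ is allowed, with $\beta<\min\big(\frac1{2k},\frac{\alpha-1}{k(k-1)}\big)$.

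\medskip

The remaining condition on $\alpha$ disappears if the oscillation is measured in quadratic mean. For $\alpha>1/2$ the series converges in $L^2$. Let $\tb(x)$ be the supremum of the $\gamma>-1/2$ for which \eqref{holder} holds with the quadratic mean over $|h|\le\delta$ in place of the supremum. This exponent goes back to Calder\'on and Zygmund \cite{CZ}, and Seuret and Ubis \cite{SU} studied it for $P=X^2$. Clearly $\beta_F\le\tb$ when $\alpha>1$.

\begin{theorem}\label{main2}
Let $\alpha>1/2$ and $\widetilde E_\beta=\{x\in[0,1]:\tb(x)=\rho+\beta\}$. For $0\le\beta<1/2k$ the set $\widetilde E_\beta$ is nonempty,
\[
\dimF \widetilde E_\beta=4\beta
\qquad\text{and}\qquad
\dim_H\widetilde E_\beta\ge(\nu_0+2)\beta .
\]
The set $\widetilde E_{1/2k}$ has full Lebesgue measure.
\end{theorem}

The same arguments apply to the Weyl sums themselves.

\begin{corollary}\label{weyl}
For $0<\sigma<1/2$ we have
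\[
\dimF\mathcal W_\sigma=\frac{4\sigma}k
\qquad\text{and}\qquad
\dim_H\mathcal W_\sigma\ge\frac{(\nu_0+2)\sigma}k.
\]
\end{corollary}

The value $4\sigma/k$ was suggested heuristically in \cite[\S8]{CKMS}, for the Hausdorff dimension in the monomial case.

\medskip

In \S2 we show how a large smoothed Weyl sum bounds the exponents from above. In \S3 we bound them from below, almost everywhere for any measure whose Fourier coefficients are small on average at the differences $P(n)-P(m)$. This gives the upper bound for $\dimF$, and it also spares us the removal of exceptional intervals that is needed in \cite{CU}. The arithmetic input is collected in \S4 and the measures are built in \S5. The proofs are completed in \S6, and \S7 says what is left open. In particular, we do not determine $\dim_HE_\beta$.

Several ingredients are borrowed. The denominators $p$ and $p^{\nu_F+1}$, and the idea of averaging over numerators, come from \cite{CU}. The measures are infinite products of the kind introduced by Kaufman \cite{Ka}. Deducing almost everywhere bounds from Fourier decay goes back to \cite{DEL}, and was applied to Weyl sums in \cite{CS}. Showing that the unwanted points form a null set, instead of deleting them, is also the approach of \cite{HLW} to exact Diophantine approximation. Proposition~\ref{wavelet} is the usual wavelet criterion, as in \cite{HT} and \cite{Ja}.

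\section{Local analysis}

Conjugating $F$ if necessary, we assume that $P$ has positive leading coefficient. From now on $\alpha>1/2$. Implied constants may depend on $P$, $\alpha$, $\beta$, $\epsilon$ and the measure under consideration. For $N$ larger than a constant,
\begin{equation}\label{spacing}
|P(n)-P(m)|\asymp N^{k-1}|n-m|\qquad(N\le n,m<2N),
\end{equation}
and the upper bound holds for all $N\ge1$.

Fix two smooth functions $\psi,w\ge0$. The function $\psi$ is nonzero and supported in $[1,2]$. The function $w$ is even, is supported in $[-\frac1{100},\frac1{100}]$, and has integral~$1$. We test $F$ at frequency $L$ by means of
\[
G_L(x)=\sum_{n\ge1}b_n\,e\big(P(n)x\big),\qquad b_n=\psi\big(P(n)/L\big)n^{-\alpha}.
\]
For large $L$, let $M\asymp L^{1/k}$ be the positive solution of $P(M)=L$. Then $b_n$ vanishes outside $[M,2M)$, we have $0\le b_n\ll M^{-\alpha}$, and $b_n\gg M^{-\alpha}$ on an interval of length $\gg M$. Note that $M^{1-\alpha}\asymp L^{-\rho}$.

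\begin{proposition}\label{wavelet}
If $\tb(x)>\gamma>-1/2$, then for $L\ge1$ and $t\in\R$
\[
G_L(x+t/L)\ll_{x,\gamma}(1+|t|)^{\gamma+3}L^{-\gamma}.
\]
\end{proposition}

Near a fraction with small denominator, the size of $G_L$ is governed by the complete sum $\tau(a,q)=\sum_{n=1}^qe\big(aP(n)/q\big)$.

\begin{proposition}\label{poisson}
Fix $\eta>0$ and let $L$ be large. If $q\le M^{1-\eta}$, $|h|\le 1/(100L)$ and $|\tau(a,q)|\ge\frac12\sqrt q$, then
$|G_L(a/q+h)|\gg q^{-1/2}L^{-\rho}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{wavelet}]
Let $R$ be the polynomial given by the hypothesis, with its monomials of degree greater than $\gamma$ discarded. The Schwartz function $K(y)=\int\psi(\xi)e(\xi y)\,d\xi$ is orthogonal to all polynomials, so
\[
G_L(x+t/L)=L\int_\R\big(F(x+h)-R(h)\big)K(t-Lh)\,dh .
\]
The integral of $|F(x+h)-R(h)|$ over $|h|\le u$ is $O(u^{1+\gamma})$ for $u\le1$, by Cauchy--Schwarz. It is $O(u^{2+\gamma})$ for $u\ge1$, by periodicity. For $u=2^j/L$ with $j\ge0$, it is therefore $O\big(2^{j(2+\gamma)}L^{-1-\gamma}\big)$. Now use
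\[
K(t-Lh)\ll(1+|t|)^{\gamma+3}(1+L|h|)^{-\gamma-3}
\]
and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poisson}]
Put $v(y)=\psi\big(P(y)/L\big)y^{-\alpha}e\big(hP(y)\big)$ for $y>0$, and $v(y)=0$ otherwise. This function is supported in $[M,2M]$ and $v^{(j)}\ll_jM^{-\alpha-j}$. Poisson summation in each class modulo $q$ gives, for any $j\ge2$,
\[
G_L\Big(\frac aq+h\Big)=\frac{\tau(a,q)}q\int v+O_j\big(M^{1-\alpha}(q/M)^j\big).
\]
Since $|hP(y)|\le1/50$ on the support of $v$, we have $\Re\int v\gg M^{1-\alpha}$. The error term is negligible once $j>1/\eta$.
\end{proof}

\section{Average oscillation}

Let $0\le\beta\le1/2k$. For a measure $\mu$ on $[0,1]$ and $1\le H\le N$, put
\begin{gather*}
\Sigma_\mu(N,H)=\sum_{\substack{N\le n,m<2N\\|n-m|\le H}}\big|\wh\mu\big(P(n)-P(m)\big)\big|,\\
\Phi_\beta(N,H)=N\big(1+H(HN^{k-1})^{-2\beta}\big).
\end{gather*}
We call a probability measure $\mu$ \emph{$\beta$-admissible} if $\Sigma_\mu(N,H)\ll N^\epsilon\Phi_\beta(N,H)$ for every $\epsilon>0$, uniformly in $N$ and $H$. Separating the diagonal and using \eqref{spacing} and $2\beta<1$, we see that $\mu$ is $\beta$-admissible whenever
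\begin{equation}\label{decay}
\wh\mu(\ell)\ll|\ell|^{-2\beta+\epsilon}\qquad\text{for all }\ell\in\Z\setminus\{0\}\text{ and }\epsilon>0 .
\end{equation}

\begin{proposition}\label{regular}
Let $\mu$ be $\beta$-admissible. Then $\tb(x)\ge\rho+\beta$ for $\mu$-almost every $x$. If moreover $\alpha>1$ and $\rho\ge(k-1)\beta$, then $\beta_F(x)\ge\rho+\beta$ for $\mu$-almost every $x$.
\end{proposition}

For Lebesgue measure we also need the opposite inequality.

\begin{proposition}\label{generic}
For Lebesgue almost every $x$ we have $\tb(x)\le\rho+1/2k$.
\end{proposition}

For a function $f$, let $\Omega_\infty(f;x,\delta)$ and $\Omega_2(f;x,\delta)$ be the supremum and the quadratic mean of $|f(x+h)|$ over $|h|\le\delta$. The key point of the next lemma is that taking the supremum costs nothing in the term $\delta^{2\beta}$ of \eqref{maxinf}.

\begin{lemma}\label{maximal}
Let $\mu$ be $\beta$-admissible, and let $S(x)=\sum_{N\le n<2N}c_ne\big(P(n)x\big)$ with $|c_n|\le1$. For $N^{-k}\le\delta\le1$,
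\begin{align}
\int\Omega_\infty(S;x,\delta)^2\,d\mu(x)&\ll N^{2+\epsilon}\big(\delta^{2\beta}+\min(1,\delta N^{k-1})\big),\label{maxinf}\\
\int\Omega_2(S;x,\delta)^2\,d\mu(x)&\ll N^{1+\epsilon}\big(1+\delta^{2\beta-1}N^{1-k}\big).\label{max2}
\end{align}
\end{lemma}

\begin{proof}
If $\delta N^{k-1}>1$, then \eqref{maxinf} is trivial. Otherwise $H=\delta^{-1}N^{1-k}$ lies in $[1,N]$. Split the integers of $[N,2N)$ into $O(N/H)$ blocks $J$ of diameter at most $H$, pick $n_J\in J$, and let $S_J$ be the part of $S$ with $n\in J$. For $n\in J$ we can write $\delta\big(P(n)-P(n_J)\big)=Cu_n$, where $|u_n|\le1$ and $C$ depends only on $P$. Expanding $e\big(h(P(n)-P(n_J))\big)$ in a power series gives
\[
\Omega_\infty(S_J;x,\delta)\le\sum_{r=0}^\infty\frac{(2\pi C)^r}{r!}\Big|\sum_{n\in J}c_nu_n^r\,e\big(P(n)x\big)\Big| .
\]
By Minkowski's inequality,
\[
\int\Omega_\infty(S_J;x,\delta)^2\,d\mu(x)\ll\sum_{n,m\in J}\big|\wh\mu\big(P(n)-P(m)\big)\big|.
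\]
By Cauchy--Schwarz over the blocks, the left side of \eqref{maxinf} is
\[
\ll\frac NH\,\Sigma_\mu(N,H)\ll N^{2+\epsilon}\big(H^{-1}+\delta^{2\beta}\big),
\]
as claimed.

For \eqref{max2} we may assume that $N$ is large. Majorize the indicator function of $[-\delta,\delta]$ by a constant times $\big(\frac{\sin(\pi h/2\delta)}{\pi h/2\delta}\big)^2$ and open the square. The left side is then bounded by a constant times the sum of $\big|\wh\mu\big(P(n)-P(m)\big)\big|$ over the pairs with $|P(n)-P(m)|\le1/\delta$. By \eqref{spacing}, these pairs have $|n-m|\le C'\delta^{-1}N^{1-k}$. Admissibility with $H=\min\big(N,\max(1,C'\delta^{-1}N^{1-k})\big)$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
Put $\gamma=\rho+\beta$. Let $\Omega$ stand for $\Omega_2$ in the first claim and for $\Omega_\infty$ in the second, and let $\|\cdot\|$ be the norm of $L^2(\mu)$ in the variable $x$. Write $F=\sum_NF_N$, where $N$ runs over the powers of $2$ and $F_N$ is the part of $F$ with $N\le n<2N$.

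We first show that, for $0<\delta\le1$ and every $\epsilon>0$,
\begin{equation}\label{high}
\sum_{N\ge\delta^{-1/k}}\|\Omega(F_N;x,\delta)\|\ll\delta^{\gamma-\epsilon}.
\end{equation}
By \eqref{max2},
\[
\|\Omega_2(F_N;x,\delta)\|^2\ll N^\epsilon\big(N^{1-2\alpha}+\delta^{2\beta-1}N^{-k(1+2\rho)}\big).
\]
Both powers of $N$ in the bracket are negative. At $N=\delta^{-1/k}$ the bracket equals $\delta^{2\rho+1/k}+\delta^{2\gamma}\le2\delta^{2\gamma}$. This proves \eqref{high} for $\Omega_2$.

For $\Omega_\infty$ we use \eqref{maxinf} together with $\min(1,u)\le u^{2k\beta}$:
\[
\|\Omega_\infty(F_N;x,\delta)\|^2\ll N^\epsilon\Big((N^{-k})^{2\rho}\delta^{2\beta}+(N^{-k})^{2\rho-2(k-1)\beta}\delta^{2k\beta}\Big)\ll N^\epsilon\delta^{2\gamma}.
\]
The last step uses $N^{-k}\le\delta$ and $\rho\ge(k-1)\beta$. We apply this bound when $N^{\alpha-1}\le\delta^{-\gamma}$, and the trivial bound $F_N\ll N^{1-\alpha}$ for larger $N$. This gives \eqref{high} again.

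Next, the derivative $F_N^{(j)}$ has coefficients $O(N^{kj-\alpha})$. So \eqref{maxinf} with $\delta=N^{-k}$ gives, for each fixed $j\ge0$,
\begin{equation}\label{deriv}
\big\|\Omega_\infty(F_N^{(j)};x,N^{-k})\big\|\ll N^{k(j-\gamma)+\epsilon}.
\end{equation}
Let $r$ be the least nonnegative integer with $r\ge\gamma$, and put
\[
R_{N,x}(y)=\sum_{0\le j<r}F_N^{(j)}(x)\frac{(y-x)^j}{j!}.
\]
Every $j$ in this sum satisfies $j<\gamma$. By \eqref{deriv}, the series $R_x=\sum_NR_{N,x}$ converges coefficientwise for $\mu$-almost every $x$, and
\[
\sum_{N\ge\delta^{-1/k}}\|\Omega(R_{N,x};x,\delta)\|\ll\sum_{0\le j<r}\delta^j\sum_{N\ge\delta^{-1/k}}N^{k(j-\gamma)+\epsilon}\ll\delta^{\gamma-\epsilon}.
\]
For the remaining $N$, Taylor's formula and \eqref{deriv} give
\[
\sum_{N<\delta^{-1/k}}\|\Omega(F_N-R_{N,x};x,\delta)\|\ll\delta^r\sum_{N<\delta^{-1/k}}N^{k(r-\gamma)+\epsilon}\ll\delta^{\gamma-\epsilon}.
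\]
Adding these two estimates to \eqref{high}, we get $\|\Omega(F-R_x;x,\delta)\|\ll\delta^{\gamma-\epsilon}$. Hence the series
\[
\sum_{i\ge0}2^{i(\gamma-2\epsilon)}\,\Omega(F-R_x;x,2^{-i})
\]
converges $\mu$-almost everywhere. Wherever it converges, $\Omega(F-R_x;x,\delta)\ll_x\delta^{\gamma-2\epsilon}$ for all $0<\delta\le1$. Finally, let $\epsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Fix $\gamma>\gamma'>\rho+1/2k$. Put $T=L^\eta$, where $\eta>0$ satisfies $(\gamma+3)\eta<\gamma-\gamma'$. By Proposition~\ref{wavelet}, every $x\in[0,1]$ with $\tb(x)>\gamma$ belongs, for some integer $L_0$, to the closed set
\[
Z=\big\{x\in[0,1]\;:\;|G_L(x+tT/L)|\le L^{-\gamma'}\text{ for all }|t|\le1,\ L\ge L_0\big\}.
\]
It is enough to prove that $|Z|=0$. Writing $\ell=P(m)-P(n)$, we have
\[
\sum_{n,m}b_nb_m\wh{1_Z}(\ell)\,\wh w(T\ell/L)=\int_Z\!\int w(t)|G_L(x+tT/L)|^2\,dt\,dx\le L^{-2\gamma'},
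\]
and $L^{-2\gamma'}=o(M^{1-2\alpha})$. The terms with $n=m$ contribute $\gg|Z|M^{1-2\alpha}$.

A given $\ell\ne0$ comes from $O(M^\epsilon)$ pairs, because $m-n$ divides $\ell$ and each value of $m-n$ leaves fewer than $k$ choices of $n$. By Parseval's identity, $\sum_{n\ne m}|\wh{1_Z}(\ell)|^2\ll M^\epsilon$. By \eqref{spacing}, $\sum_{n\ne m}|\wh w(T\ell/L)|^2\ll M^2/T$. So the terms with $n\ne m$ contribute $O(M^{1-2\alpha+\epsilon}T^{-1/2})=o(M^{1-2\alpha})$. Letting $L\to\infty$ gives $|Z|=0$.
\end{proof}

\section{Arithmetic lemmata}

For prime denominators we quote the following consequence of \cite[Lemma~4.4]{CU}.

\begin{lemma}[Chamizo--Ubis]\label{complete}
There is $c_P>0$ with the following property. If $J\subset(0,1)$ is a closed interval and $D$ is large in terms of $J$, then at least $c_P|J|D^2/\log D$ fractions $a/p\in J$, with $p\in[D,2D)$ prime, satisfy $|\tau(a,p)|\ge\frac12\sqrt p$.
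\end{lemma}

In the next two lemmas $q=p^{\nu_F+1}$, where $p$ is a prime that is large in terms of $P$. Let $\mathcal J$ be the set of integers of the form $P(\xi)-P(\xi')$, with $\xi$ and $\xi'$ complex zeros of $P'$. It is finite and contains $0$.

\begin{lemma}\label{count}
Let $j\in\Z$.
\begin{enumerate}
\item[(i)] The solutions of $P(n)\equiv j\pmod q$ lie in at most $k$ classes modulo $p$. Those with $p\nmid P'(n)$ lie in at most $k$ classes modulo $q$.
\item[(ii)] Let $N\ge1$ and $0<U\le N$. The number of pairs $n,m\in[N,2N)$ with $|n-m|\le U$ and $P(n)-P(m)\equiv j\pmod q$ is $O\big(N(1+U/p^2)\big)$. Among them, $O\big(N(1+U/q)\big)$ have $p\nmid P'(n)$ or $p\nmid P'(m)$. Both bounds are uniform in $j$.
\item[(iii)] If $j\notin\mathcal J$ and $p$ is large in terms of $j$, then every solution of $P(n)-P(m)\equiv j\pmod p$ has $p\nmid P'(n)$ or $p\nmid P'(m)$.
\end{enumerate}
\end{lemma}

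\begin{proof}
Part (i) follows from Lagrange's theorem and Hensel's lemma.

For (ii), part (i) shows that each $n$ is paired with $O(1+U/q)$ values of $m$ such that $p\nmid P'(m)$. The same holds with $n$ and $m$ exchanged. In the remaining pairs, both entries are zeros of $P'$ modulo $p$. There are $O\big((1+N/p)(1+U/p)\big)$ such pairs, and this is $O\big(N(1+U/p^2)\big)$.

In (iii), the polynomials $P'(X)$, $P'(Y)$ and $P(X)-P(Y)-j$ have no common complex zero. By the Nullstellensatz, the ideal that they generate in $\Z[X,Y]$ contains a nonzero integer. They have no common zero modulo any prime that does not divide it.
\end{proof}

\begin{lemma}\label{critical}
For $\gg D/\log D$ primes $p\in[D,2D)$ there is an integer $z_p\in[0,p)$ such that $p\mid P'(z_p)$ and $P(n)\equiv P(z_p)\pmod q$ for all $n\equiv z_p\pmod p$.
\end{lemma}

\begin{proof}
Take an irreducible factor of $P'$ of multiplicity $\nu_F$. By the prime ideal theorem, it has a simple zero $z_p$ modulo $p$ for $\gg D/\log D$ primes in $[D,2D)$. This zero lifts to a zero $\xi\in\Z_p$. Then $(X-\xi)^{\nu_F+1}$ divides $P(X)-P(\xi)$ in $\Z_p[X]$. Hence $P(n)\equiv P(\xi)\pmod q$ whenever $n\equiv z_p\pmod p$.
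\end{proof}

\section{Some Cantor-like measures}

Throughout this section $0<\beta<1/2k$.

\begin{proposition}\label{measures}
In each of the two cases below there is a probability measure $\mu$, with compact support in $(0,1)$, that has the stated properties and satisfies
\begin{equation}\label{large}
\limsup_{L\to\infty}L^{\rho+\beta}|G_L(x)|>0\qquad\text{for $\mu$-almost every }x.
\end{equation}
\begin{enumerate}
\item[(a)] For any $P$: $\wh\mu(\xi)\ll(1+|\xi|)^{-2\beta+\epsilon}$ for all $\xi\in\R$ and $\epsilon>0$.
\item[(b)] For $\nu_F\ge2$: $\mu$ is $\beta$-admissible, and $\sum_{\ell\ne0}|\ell|^{t-1}|\wh\mu(\ell)|^2<\infty$ for all $t<(\nu_F+2)\beta$.
\end{enumerate}
\end{proposition}

We treat the two cases together. Let $D$ be a large parameter. In case (a), let $\mathcal P_D$ be the set of all primes in $[D,2D)$, and put
\[
q=p,\qquad L=D^{1/(2\beta)}.
\]
In case (b), let $\mathcal P_D$ be the set of primes given by Lemma~\ref{critical}, and put
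\[
q=p^{\nu_F+1},\qquad L=D^{1/\beta}.
\]
The building blocks are the smooth, nonnegative, $1$-periodic functions
\[
g_{D,p}(x)=\frac Lq\sum_{a\in\Z}w\Big(L\Big(x-\frac aq\Big)\Big),
\qquad
g_D=\frac1{|\mathcal P_D|}\sum_{p\in\mathcal P_D}g_{D,p}.
\]
The Fourier coefficient $\wh g_{D,p}(\ell)$ equals $\wh w(\ell/L)$ if $q\mid\ell$, and it vanishes otherwise. Functions of $x$ are regarded as $1$-periodic, and integrals in $x$ are over $[0,1]$.

The first lemma says that $G_L$ is large on a fixed proportion of the mass of $g_D$.

\begin{lemma}\label{proportion}
There are an open interval $I$ with closure in $(0,1)$ and a constant $c\in(0,1)$ such that the sets $B_D=\{x:|G_L(x)|\ge cL^{-\rho-\beta}\}$ satisfy
\[
\liminf_{D\to\infty}\int_{B_D}fg_D\ge c\int f
\]
for every smooth $f\ge0$ supported in $I$.
\end{lemma}

\begin{proof}
In case (a) any $I$ will do. We have $D\asymp M^{2k\beta}$ and $2k\beta<1$, so Proposition~\ref{poisson} applies to every fraction $a/p$ counted in Lemma~\ref{complete}. It gives $|G_L|\gg D^{-1/2}L^{-\rho}=L^{-\rho-\beta}$ on the support of the bump centered at $a/p$. This bump contributes a mass $\gg D^{-2}\log D$ to $g_D$. Let $J\subset I$ be an interval, and apply Lemma~\ref{complete} to its middle half. For a small $c$ independent of $J$, we get $\liminf\int_{B_D\cap J}g_D\ge c|J|$. The claim follows on approximating $f$ from below by step functions.

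In case (b), choose $I$ so close to $0$ that $|jx|\le1/100$ for all $x\in I$ and $j\in\mathcal J$. Now $D\asymp M^{k\beta}$, so $D^2=o(M)$. Also $q\ge D^3$. Put $Y=M^{1-\alpha}/D\asymp L^{-\rho-\beta}$. We may assume $f\not\equiv0$. All estimates below are uniform in $p\in\mathcal P_D$, and $D$ is large in terms of $f$. For $\ell\in\Z$,
\begin{equation}\label{conv}
\int f(x)g_{D,p}(x)e(\ell x)\,dx=\sum_{j\equiv\ell\ (q)}\wh f(-j)\,\wh w\Big(\frac{\ell-j}L\Big).
\end{equation}
In particular $\int fg_{D,p}\to\int f$. Also, $\int f(x)g_{D,p}(x)G_L(x)e\big(-P(z_p)x\big)\,dx$ equals
\[
\sum_{j\in\Z}\wh f(-j)\sum_{P(n)-P(z_p)\equiv j\ (q)}b_n\,\wh w\Big(\frac{P(n)-P(z_p)-j}L\Big).
\]
By Lemma~\ref{count}(i), the inner sum is $O(Y)$ uniformly in $j$. For fixed $j\notin\mathcal J$, parts (i) and (iii) show that it is $O\big(M^{-\alpha}(1+M/q)\big)=o(Y)$. Since $\sum|\wh f(j)|<\infty$, the $j\notin\mathcal J$ contribute $o(Y)$ in total.

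For $j\in\mathcal J$ we have $\Re\wh f(-j)\ge\frac12\int f$. The argument of $\wh w$ lies in $[0,3]$, because $P(z_p)\ll D^k=o(L)$, and there $\wh w\ge1/2$. So these inner sums are nonnegative. The one with $j=0$ is $\gg Y$, by Lemma~\ref{critical}. Therefore
\begin{equation}\label{first}
\int fg_{D,p}|G_L|\ge c_1Y\int f ,
\end{equation}
where $c_1>0$ does not depend on $f$.

Using \eqref{conv} again,
\[
\int fg_{D,p}|G_L|^2\ll M^{-2\alpha}\sum_{j}|\wh f(j)|\;\#\big\{n,m\in[M,2M):P(n)-P(m)\equiv j\ (q)\big\}.
\]
By Lemma~\ref{count}(ii) and (iii), the cardinality is $O(M^2/D^2)$ uniformly in $j$, and it is $o(M^2/D^2)$ for fixed $j\notin\mathcal J$. For $j\in\mathcal J$ we use $|\wh f(j)|\le\int f$. Hence
\begin{equation}\label{second}
\int fg_{D,p}|G_L|^2\le c_2Y^2\int f,
\end{equation}
where $c_2$ does not depend on $f$.

Let $B=\{x:|G_L(x)|\ge c_1Y/2\}$. The complement of $B$ contributes at most $\frac34c_1Y\int f$ to \eqref{first}. By Cauchy--Schwarz and \eqref{second}, $\int_Bfg_{D,p}\ge\frac{c_1^2}{16c_2}\int f$. Averaging over $p$ finishes the proof.
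\end{proof}

The second lemma says that multiplying by $g_D$ hardly changes the quantities that we have to control. Let $0<\epsilon<\beta$. In case (a) put
\[
\|u\|_\epsilon=\sup_{\ell\in\Z}(1+|\ell|)^{2\beta-\epsilon}|\wh u(\ell)|.
\]
In case (b) put $s=(\nu_F+2)\beta$, which is less than $1$, and
\[
\|u\|_\epsilon=\Big(\sum_{\ell\in\Z}(1+|\ell|)^{s-1-\epsilon}|\wh u(\ell)|^2\Big)^{1/2}+\sup_{1\le H\le N}\frac{\Sigma_u(N,H)}{N^\epsilon\Phi_\beta(N,H)}.
\]
These norms are nonincreasing in $\epsilon$. They control each Fourier coefficient, and $|\wh u(0)|\le\|u\|_\epsilon$. They are finite for smooth $u$, since $\Sigma_u(N,H)\ll N\sum|\wh u(\ell)|$.

\begin{lemma}\label{norms}
For smooth $f$ and fixed $\epsilon$, we have $\|f(g_D-1)\|_\epsilon\to0$ as $D\to\infty$.
\end{lemma}

\begin{proof}
Let $u_j(x)=e(jx)(g_D(x)-1)$. Since $\wh f$ decays rapidly, it is enough to show that $(1+|j|)^{-3}\|u_j\|_\epsilon\to0$ uniformly in $j$. We have $|\wh u_j(\ell)|=\lambda(\ell-j)$, where $\lambda(\ell)=0$ for $|\ell|<D$ and otherwise
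\begin{equation}\label{lambda}
\lambda(\ell)\ll\frac{\#\{p\in\mathcal P_D:q\mid\ell\}}{|\mathcal P_D|}\Big(1+\frac{|\ell|}L\Big)^{-2}\ll\frac{\log|\ell|}D\Big(1+\frac{|\ell|}L\Big)^{-2}.
\end{equation}
Shifting $\ell$ by $j$ changes the weights $(1+|\ell|)^{2\beta-\epsilon}$ and $(1+|\ell|)^{s-1-\epsilon}$ by a factor of at most $1+|j|$. So for the terms involving these weights we may take $j=0$.

In case (a), \eqref{lambda} gives $\|u_0\|_\epsilon\ll D^{-1}L^{2\beta-\epsilon}\log L=L^{-\epsilon}\log L$.

In case (b) we apply each bound in \eqref{lambda} to one factor of $\lambda(\ell)^2$. Since $L^s=D^{\nu_F+2}$,
\begin{align*}
\sum_\ell(1+|\ell|)^{s-1-\epsilon}\lambda(\ell)^2
&\ll\frac{\log L}D\max_{p\in\mathcal P_D}\sum_{r\ge1}(rq)^{s-1-\epsilon}\Big(1+\frac{rq}L\Big)^{-2}\\
&\ll\frac{L^{s-\epsilon}\log L}{D^{\nu_F+2}}=L^{-\epsilon}\log L .
\end{align*}

It remains to treat $\Sigma_{u_j}$. Put $U=LN^{1-k}$. For large $N$, \eqref{spacing} and \eqref{lambda} give
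\[
\Sigma_{u_j}(N,H)\ll(1+|j|)^2\max_{p\in\mathcal P_D}\sum_{\substack{N\le n,m<2N,\ |n-m|\le H\\P(n)-P(m)\equiv j\ (q)}}\Big(1+\frac{|n-m|}U\Big)^{-2}.
\]
By Lemma~\ref{count}(ii), the last sum is
\[
\ll\sum_{i\ge0}4^{-i}N\Big(1+\frac{\min(H,2^iU)}{D^2}\Big)\ll N\Big(1+\frac{H^{1-2\beta}U^{2\beta}}{L^{2\beta}}\Big)=\Phi_\beta(N,H).
\]
Thus $\Sigma_{u_j}(N,H)\ll(1+|j|)^2\Phi_\beta(N,H)$, and this is trivially true for bounded $N$ as well. Finally, $\Sigma_{u_j}(N,H)=0$ unless $N^k(1+|j|)\gg D$, and in that case $N^{-\epsilon}\ll(1+|j|)D^{-\epsilon/k}$. Hence the supremum in $\|u_j\|_\epsilon$ is $O\big((1+|j|)^3D^{-\epsilon/k}\big)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{measures}]
Take $I$ and $c$ from Lemma~\ref{proportion}. Let $\chi_D$ be a smooth function with values in $[0,1]$, equal to $0$ on $B_D$ and equal to $1$ where $|G_L|\le\frac c2L^{-\rho-\beta}$. By the two lemmas, every smooth $f\ge0$ supported in $I$ satisfies
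\begin{equation}\label{step}
\lim_{D\to\infty}\int fg_D=\int f,
\qquad
\limsup_{D\to\infty}\int f\chi_Dg_D\le(1-c)\int f .
\end{equation}

Start with such a function $f_0$ of integral $1$. We choose integers $D_1<D_2<\cdots$ so that the functions $f_i=f_{i-1}g_{D_i}$ satisfy
\begin{gather}
\|f_i-f_{i-1}\|_{\beta/(i+1)}\le2^{-i-1},\label{cauchy}\\
\int f_i\prod_{a<j\le b}\chi_{D_j}<2(1-c)^{b-a}\qquad\text{for all }0\le a\le b\le i.\label{avoid}
\end{gather}
Condition \eqref{avoid} holds for $i=0$. Suppose that it holds for $i-1$. Then every sufficiently large $D_i$ is a valid choice. Indeed, \eqref{cauchy} follows from Lemma~\ref{norms}. The finitely many inequalities \eqref{avoid} follow from the first relation in \eqref{step} when $b<i$ or $a=b$, and from the second when $a<b=i$.

By \eqref{cauchy}, the integrals $\int f_i$ lie in $[1/2,3/2]$, and $\sum_i\|f_i-f_{i-1}\|_\epsilon<\infty$ for every $\epsilon$. So the Fourier coefficients of $f_i$ converge, and $f_i\,dx$ converges weakly to a nonzero positive measure $\mu$ supported in $I$. The norms are lower semicontinuous under coefficientwise convergence, so $\|\mu\|_\epsilon<\infty$ for every $\epsilon$.

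Letting $i\to\infty$ in \eqref{avoid}, we get $\int\prod_{a<j\le b}\chi_{D_j}\,d\mu\le2(1-c)^{b-a}$. Letting $b\to\infty$, we see that for each $a$ the set where $\chi_{D_j}=1$ for all $j>a$ is $\mu$-null. This proves \eqref{large}.

After normalizing $\mu$, the finiteness of the norms gives (b). It also gives (a) for integer $\xi$. To pass to real $\xi$, take $\phi\in C_0^\infty(0,1)$ equal to $1$ on $I$, and use the identity $\wh\mu(\xi)=\sum_{\ell\in\Z}\wh\phi(\xi-\ell)\wh\mu(\ell)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main2}]
We give the proof for $\beta_F$. The hypothesis $\alpha>1+k(k-1)\beta$ says that $\rho>(k-1)\beta$. For $\tb$ the argument is the same, with the conditions on $\rho$ omitted.

\emph{The upper bound.} Let $\mu$ be a probability measure on $[0,1]$ with $\wh\mu(\xi)\ll|\xi|^{-s/2}$ for some $s>4\beta$. Choose $\beta'$ with
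\[
\beta<\beta'\le\min\Big(\frac s4,\ \frac1{2k},\ \frac\rho{k-1}\Big).
\]
By \eqref{decay}, $\mu$ is $\beta'$-admissible. Proposition~\ref{regular} gives $\beta_F\ge\rho+\beta'$ almost everywhere, so $\mu(E_\beta)=0$. Hence $\dimF E_\beta\le4\beta$.

\emph{The lower bounds.} Let $\beta>0$, and let $\mu$ be either of the measures in Proposition~\ref{measures}. By \eqref{large} and Proposition~\ref{wavelet}, we have $\beta_F\le\tb\le\rho+\beta$ almost everywhere. The measure $\mu$ is $\beta$-admissible (in case (a), by \eqref{decay}), so Proposition~\ref{regular} gives the reverse inequality. Thus $\mu(E_\beta)=1$.

Case (a) gives $\dim_HE_\beta\ge\dimF E_\beta\ge4\beta$, which is all that we need when $\nu_F\le2$. When $\nu_F>2$, the measure of case (b) has finite $t$-energy for every $0<t<(\nu_F+2)\beta$. Hence $\dim_HE_\beta\ge(\nu_F+2)\beta$; see \cite[Ch.~2 and~3]{Ma}.

\emph{The endpoints.} Every probability measure is $0$-admissible, in particular the point mass at $0$. Since also $G_L(0)\gg L^{-\rho}$, Propositions~\ref{wavelet} and~\ref{regular} give $0\in E_0$. Lebesgue measure is $(1/2k)$-admissible by \eqref{decay}, and $\alpha\ge(k+1)/2$ says that $\rho\ge(k-1)/2k$. So Propositions~\ref{regular} and~\ref{generic} show that $E_{1/2k}$ has full measure.
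\end{proof}

\begin{proof}[Proof of Corollary~\ref{weyl}]
Fix any $\alpha>1/2$ and let $0<\beta<\sigma/k$. If $x\notin\mathcal W_\sigma$, partial summation gives $G_L(x)\ll_x M^{1-\alpha-\sigma}=o(L^{-\rho-\beta})$. By \eqref{large}, the measures of Proposition~\ref{measures} give full mass to $\mathcal W_\sigma$. Letting $\beta\to\sigma/k$ proves the lower bounds.

Conversely, suppose that $\mu$ satisfies \eqref{decay} with $\sigma/k<\beta\le1/2k$. Completing the sum, we have
\[
\max_{N'<2N}\Big|\sum_{N\le n\le N'}e\big(P(n)x\big)\Big|
\ll\int_{-1/2}^{1/2}\frac{N}{1+N|\theta|}\Big|\sum_{N\le n<2N}e\big(P(n)x+n\theta\big)\Big|\,d\theta .
\]
By \eqref{maxinf} with $\delta=N^{-k}$, the right side has norm $O(N^{1-k\beta+\epsilon})$ in $L^2(\mu)$. The Borel--Cantelli lemma over dyadic $N$ gives $\mu(\mathcal W_\sigma)=0$. Hence $\dimF\mathcal W_\sigma\le4\sigma/k$.
\end{proof}

\section{Open questions}

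The statement one would most like to have is the exact value of $\dim_HE_\beta$ for $k\ge3$ and all $\beta<1/2k$. We have not obtained it. Theorem~\ref{main} shows that any excess over $4\beta$ can only be detected by measures whose Fourier decay is worse than their dimension would allow. The measure of Proposition~\ref{measures}(b) is of this kind when $\nu_F\ge3$.

For the H\"older exponent, the case $1<\alpha\le1+k(k-1)\beta$ is not covered by Theorem~\ref{main}. The restriction comes only from the diagonal term in \eqref{maxinf}, and we do not expect it to be necessary. Since $\beta_F\le\tb$, Theorem~\ref{main2} does give both lower bounds for the larger set $\{x:\beta_F(x)\le\rho+\beta\}$, for all $\alpha>1$ and $0\le\beta<1/2k$.

Finally, Chamizo and Ubis \cite[\S7]{CU} expect that no irrational point has exponent greater than $\rho+1/2k$. Proposition~\ref{generic} proves this only for almost every point.

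\end{document}
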